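\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\title{\sc Vortex lines ending on a domain wall: existence and classification for a Gross--Pitaevskii system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that the Gross--Pitaevskii system of two immiscible condensates has entire solutions in $\R^3$ in which a vortex line ends on a domain wall, for every degree and all values of the parameters. These are the D-brane solitons of the physics literature, which were known only in a sigma model approximation and from numerical simulations. We classify all such solutions which are rotationally equivariant and monotone along the axis, and we prove that those of degree one are stable. We also determine the shape of the wall: it bends like $(\log r)^2$, whereas the sigma model gives $\log r$.
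\end{abstract}

\section{Introduction}

We are interested in entire solutions $\psi=(\psi_1,\psi_2):\R^3\to\C^2$ of the stationary Gross--Pitaevskii system
\begin{equation}\label{GP}
\begin{cases}
-\Delta\psi_1+(|\psi_1|^2+\Lambda|\psi_2|^2-1)\psi_1=0 & \text{in $\R^3$}\\
-\kappa\Delta\psi_2+(|\psi_2|^2+\Lambda|\psi_1|^2-1)\psi_2=0 & \text{in $\R^3$},
\end{cases}
\end{equation}
where $\Lambda>1$ and $\kappa>0$. After a rescaling, \eqref{GP} is the general model for a homogeneous mixture of two immiscible Bose--Einstein condensates with equal bulk pressures. The associated energy is
\begin{equation}\label{energy}
\int \frac12|\nabla\psi_1|^2+\frac\kappa2|\nabla\psi_2|^2+W(|\psi_1|,|\psi_2|),\qquad
W(u,v)=\frac{(u^2+v^2-1)^2}{4}+\frac{\Lambda-1}{2}u^2v^2 .
\end{equation}
The potential vanishes on two disjoint circles of $\C^2$. The system therefore has two kinds of defects: domain walls, which join the two circles, and vortex lines, which wind around one of them. Topology allows a vortex of $\psi_1$ to stop where $\psi_1$ disappears, and this leads to the following question.

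\begin{problem}
Does \eqref{GP} have an entire solution in which a vortex line ends on a domain wall? If so, how many are there, and what is the shape of the wall?
\end{problem}

Walls and vortices have been studied separately in detail. Existence and stability of the one-dimensional wall are proved in \cite{ABCP}. For $\kappa=1$, its uniqueness among monotone profiles is proved in \cite{AfSo}, and in \cite{FaScSo} it is shown to be the only positive solution, in any dimension, which connects the two pure states uniformly. For radial vortices we refer to \cite{HeHe} in the case of one component and to \cite{AlGa} in the case of two miscible components. In the immiscible case the core of a vortex of $\psi_1$ may be empty or filled by $\psi_2$, see \cite{CaYu}.

Composite solutions come from field theory, where they model a string ending on a D-brane \cite{CaTr,GPTT}. For the massive sigma model they are explicit \cite{GPTT}, and the wall is the graph of a multiple of $\log r$, where $r$ is the distance from the vortex. Kasamatsu, Takeuchi, Nitta and Tsubota \cite{KTNT} proposed that two-component condensates realize these \emph{D-brane solitons}. Their evidence consists of simulations in a rotating trap, and of a reduction to the sigma model in which the total density is frozen and the kinetic energy of the superflow is neglected. The numerical study \cite{KTTN} reports a logarithmic bending, stronger than the tension of the wall would suggest. It also points out that, in the imaginary time evolution, the vortex-free component can expel the other one and fill the whole domain. We are not aware of any rigorous result on the existence of these solutions for \eqref{GP}.

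The difficulty is that a vortex of \eqref{GP} has infinite energy per unit length. It pulls the wall with an infinite force, so the wall cannot be asymptotic to a plane or to a catenoid. Moreover, there is no small parameter, and no explicit approximation near the junction.

We fix an integer $d\ge1$, use cylindrical coordinates $(r,\theta,z)$, and consider solutions of the form
\begin{equation}\label{ansatz}
\psi_1=u(r,z)e^{id\theta},\qquad \psi_2=v(r,z),\qquad u,v\ge0 .
\end{equation}

\begin{definition}\label{def}
A \emph{wall-vortex solution} is a solution of \eqref{GP} of the form \eqref{ansatz} such that
\[
u\not\equiv0,\qquad u_z\ge0\ge v_z,\qquad \lim_{z\to-\infty}(u,v)(r,z)=(0,1)\quad\text{for every $r$}.
\]
A \emph{vortex profile} is a solution $(u,v)=(f(r),g(r))$ independent of $z$, with $f'\ge0\ge g'$ and $(f,g)\to(1,0)$ as $r\to\infty$; the case $g\equiv0$ is allowed. Its \emph{renormalized energy} is the finite number
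\[
\gamma(f,g)=\lim_{R\to\infty}\left[\int_0^R\left(\frac{f'^2+\kappa g'^2}{2}+\frac{d^2f^2}{2r^2}+W(f,g)\right)r\,dr-\frac{d^2}{2}\log R\right].
\]
The profile is \emph{admissible} if $\gamma(\tilde f,\tilde g)>\gamma(f,g)$ for every other vortex profile with $\tilde f\le f$ and $\tilde g\ge g$.
\end{definition}

In other words, a vortex is admissible if every vortex with a wider core has larger energy. The definition of wall-vortex solution makes no assumption on the behaviour as $z\to+\infty$ or as $r\to\infty$. We prove the following.

\begin{theorem}\label{thm main}
For every $\Lambda>1$, $\kappa>0$ and $d\ge1$, system \eqref{GP} has a wall-vortex solution. More precisely:
\begin{itemize}
\item[($i$)] every wall-vortex solution converges as $z\to+\infty$ to an admissible vortex profile;
\item[($ii$)] every admissible vortex profile is the limit of exactly one wall-vortex solution, up to translations in $z$;
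\item[($iii$)] the minimum of $\gamma$ over all vortex profiles is attained by an admissible one.
\end{itemize}
\end{theorem}

To describe the shape of these solutions, let $(\bar u(z),\bar v(z))$ be the real one-dimensional solution of \eqref{GP} which goes monotonically from $(0,1)$ to $(1,0)$, normalized by $\bar u(0)=1/2$. Its energy per unit area is $\sigma=\int_\R\bar u'^2+\kappa\bar v'^2$.

\begin{theorem}\label{thm shape}
Let $(u,v)$ be a wall-vortex solution, with limit $(f,g)$ as $z\to+\infty$. Then $u_z>0>v_z$ and $u_r>0>v_r$ for $r>0$. For large $r$ the level set $\{u=1/2\}$ is a graph $z=h(r)$, and there is $h_0\in\R$ such that, as $r\to\infty$,
\begin{gather}
h(r)=-\frac{d^2}{4\sigma}(\log r)^2-\frac{\gamma(f,g)}{\sigma}\log r+h_0+O\left(\frac{(\log r)^3}{r}\right),\label{h}\\
\sup_{z\in\R}\Big(|u(r,z)-\bar u(z-h(r))|+|v(r,z)-\bar v(z-h(r))|\Big)=O\left(\frac{\log r}{r}\right).\label{profile}
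\end{gather}
\end{theorem}

\begin{theorem}\label{thm stab}
If $d=1$, every wall-vortex solution is stable: the second variation of \eqref{energy} is nonnegative on $\mathcal C_c^\infty(\R^3;\C^2)$, with no symmetry imposed on the perturbation.
\end{theorem}

Let us comment on these statements. The leading term in \eqref{h} is what the Young--Laplace law gives if one includes the Bernoulli pressure $d^2/(2r^2)$ of the flow around the vortex. The sigma model neglects this pressure, and we see that its logarithmic law does not hold for \eqref{GP}. The structure of the core enters only in the second term. For example, if $\Lambda=3$ and $\kappa=1$, then $\bar u=1-\bar v=\frac12(1+\tanh(z/\sqrt2))$ and $\sigma=\sqrt2/3$, so that $h(r)\sim-\frac{3d^2}{4\sqrt2}(\log r)^2$.

Theorem \ref{thm main} reduces the count of wall-vortex solutions to a question about an ODE. We do not determine the number of admissible profiles, which may depend on the parameters. We also make no claim about solutions which are not of the form \eqref{ansatz}.

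\begin{notation}
Every entire solution of \eqref{GP} satisfies $|\psi_j|\le1$. Indeed, by Kato's inequality $y=(|\psi_j|-1)^+$ satisfies $\Delta y\ge cy^3$ in $\R^3$ for some $c>0$, and this forces $y\equiv0$ by \cite{Br}. Hence all the derivatives of $\psi$ are bounded. It is convenient to use the unknown
\[
w=(w_1,w_2):=\big(u,\sqrt\kappa\,(1-v)\big),\qquad 0\le w\le b:=(1,\sqrt\kappa).
\]
Inequalities, maxima, minima and positive or negative parts of vectors are taken componentwise. From now on $W$ is regarded as a function of $w$. Setting $Pw=(w_1,0)$ and $\Delta=\pa_r^2+r^{-1}\pa_r+\pa_z^2$, system \eqref{GP} becomes
\begin{equation}\label{sys}
\cA w+\nabla W(w)=0,\qquad \cA w:=-\Delta w+\frac{d^2}{r^2}Pw .
\end{equation}
This system is cooperative, because $W_{12}=-2\Lambda uv/\sqrt\kappa\le0$. A \emph{solution} of \eqref{sys} always takes values in the rectangle $[0,b]$ and comes from a smooth solution of \eqref{GP}. In particular $w_1=O(r)$ near the axis. The word \emph{positive} refers to both components and to the region $r>0$.

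The zeros of $W$ in $[0,b]$ are $0$ and $b$. We fix $\delta_0\in(0,1/4)$ and $\lambda>0$ such that $D^2W\ge\lambda\,\mathrm{Id}$ in the closed balls of radius $\delta_0$ around these two points. The other critical points of $W$ in $[0,b]$ correspond to $u=v=0$ and to $u=v=(1+\Lambda)^{-1/2}$, and there $D^2W$ has a negative eigenvalue.

In the new variables a wall-vortex solution is nondecreasing in $z$ and tends to $0$ as $z\to-\infty$. The one-dimensional wall is denoted by $G$, so that $\sigma=\int_\R|G'|^2$. The set of vortex profiles is denoted by $\cV$, and for $V\in\cV$ we write
\[
e(V):=\frac12|V'|^2+\frac{d^2V_1^2}{2r^2}+W(V),\qquad \cE_V(R):=\int_0^Re(V)\,r\,dr .
\]
Finally, $\omega(r):=r^{-1}\log r$, and the positive constants $c,C$ may change at each occurrence.
\end{notation}

\paragraph{Plan of the paper}
In section \ref{sec:prel} we show that monotonicity in $z$ implies monotonicity in $r$, and we study the set of vortex profiles. Section \ref{sec:force} contains the main tool: an identity which balances the tension of the wall against that of the vortex, and which becomes an inequality for sub- and supersolutions. In section \ref{sec:shape} we deduce Theorem \ref{thm shape} from the identity. In section \ref{sec:unique} we apply the inequality to the maximum and to the minimum of two solutions; this gives uniqueness and the necessity of admissibility. Existence is proved in section \ref{sec:exist}, by pinning the wall on the edge of a large half-cylinder and showing that the junction moves infinitely far from its base. Theorem \ref{thm stab} is proved in section \ref{sec:stab}. Some standard facts on cooperative systems and on the wall $G$ are collected in the appendix.

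\section{Preliminary results}\label{sec:prel}

We say that a solution $w$ of \eqref{sys} is \emph{symmetrically stable} if
\[
Q_w(\phi):=\int\left(|\nabla\phi|^2+\frac{d^2}{r^2}\phi_1^2+D^2W(w)\phi\cdot\phi\right)r\,dr\,dz\ge0
\]
for every Lipschitz function $\phi(r,z)\in\R^2$ with compact support in the part of the domain of $w$ where $r>0$.

\begin{remark}\label{rem stable}
Suppose that $u,v>0$, $w_z\ge0$ and $w_z\not\equiv0$. Since $w_z$ solves the linearized system and $W_{12}<0$, the strong maximum principle shows that $w_z$ is positive. Then $w$ is symmetrically stable by Lemma \ref{lem picone}. This applies to every wall-vortex solution.

Symmetric stability is preserved by locally uniform limits and by translations in $z$. Translations along $r\to\infty$ produce stable solutions of the autonomous system $\Delta w=\nabla W(w)$ in the plane or in a half-plane, and further limits of translates of these are stable too. The only stable constant solutions of the autonomous system are $0$ and $b$.
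\end{remark}

The next lemma uses a weighted test function, as in the study of stable radial solutions in \cite{CaCa}.

\begin{lemma}\label{lem radial}
Let $w$ be a symmetrically stable solution of \eqref{sys}, either in $\R^3$, or in $\{z>0\}$ with $w=0$ on $\{z=0\}$. Then $w_r\ge0$.
\end{lemma}

\begin{proof}
The function $y=w_r$ is bounded, vanishes on $\{z=0\}$ in the second case, and solves
\begin{equation}\label{eq wr}
\cA y+\frac{y}{r^2}+D^2W(w)y=\frac{2d^2}{r^3}Pw\ge0 .
\end{equation}
Let $\phi=\max\{-y,0\}$, and let $\eta$ be a Lipschitz function with compact support in $\{r>0\}$. We test \eqref{eq wr} with $-\eta^2\phi$ and use $W_{12}\le0$. With all integrals taken with respect to $r\,dr\,dz$, we find
\[
Q_w(\eta\phi)+\int\frac{\eta^2}{r^2}|\phi|^2\le\int|\nabla\eta|^2|\phi|^2,
\]
and the first term is nonnegative. Let $m(r)=\min\{r^{3/4},r^{-3/4}\}$, and let $\chi_T$ be a standard cut-off between the balls $B_T$ and $B_{2T}$ of $\R^3$. We may take $\eta=m\chi_T$, because cutting it off in $\{r<\delta\}$ produces an error $O(\delta^{3/2})$. Since
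\[
|\nabla\eta|^2\le\frac{27}{32}\frac{\eta^2}{r^2}+3m^2|\nabla\chi_T|^2,
\]
we obtain
\[
\int\frac{m^2\chi_T^2}{r^2}|\phi|^2\le\frac{C}{T^2}\int_{B_{2T}}m^2\le CT^{-1/2}.
\]
Letting $T\to\infty$, we conclude that $\phi\equiv0$.
\end{proof}

We now bound the size of the core of a vortex by a Pohozaev identity, as is done for the Ginzburg--Landau equation in \cite{BMR}.

\begin{lemma}\label{lem core}
There is $r_0\ge2$, depending only on $\Lambda,\kappa,d$, with the following property. If $R>r_0$ and $V=V(r)$ is a solution of \eqref{sys} in $\{r\le R\}$ such that $|V(R)-b|\le\delta_0/2$ and $R^2W(V(R))\le1$, then $|V-b|<\delta_0$ in $[r_0,R]$.
\end{lemma}

\begin{proof}
The function $H=\frac12|V'|^2-W(V)-\frac{d^2V_1^2}{2r^2}$ satisfies $(r^2H)'=-2rW(V)$, and $r^2H\to0$ as $r\to0$. Hence
\[
2\int_0^RW(V)\,r\,dr=-R^2H(R)\le1+\frac{d^2}{2}.
\]
The equation gives $|V'|\le C$ in $[1,R]$. Suppose that $|V(r_1)-b|\ge\delta_0$ for some $r_1\ge1$. Then $\delta_0/2\le|V-b|\le\delta_0$ on a subinterval of $[r_1,R]$ of length at least $c$. There $W(V)\ge c$, and therefore $r_1\le C$.
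\end{proof}

\begin{lemma}\label{lem profiles}
\begin{itemize}
\item[($i$)] For $V\in\cV$ and $r\ge r_0$ we have $|V(r)-b|<\delta_0$ and
\begin{equation}\label{tail}
|V(r)-b|+|V'(r)|\le\frac{C}{r^2},\qquad \Big|\cE_V(r)-\frac{d^2}{2}\log r-\gamma(V)\Big|\le\frac{C}{r^2},
\end{equation}
with $C$ independent of $V$.
\item[($ii$)] A symmetrically stable entire solution which does not depend on $z$ is either $0$ or a vortex profile.
\item[($iii$)] The minimum of $\gamma$ on $\cV$ is attained by an admissible profile.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) Where $q:=|V-b|\le\delta_0$, Kato's inequality gives $\Delta q\ge\lambda q-d^2r^{-2}$. Lemma \ref{lem decay}, applied in balls of radius $r/2$, shows that $q=O(r^{-2})$. Thus Lemma \ref{lem core} applies for all large $R$, and $q<\delta_0$ in $[r_0,\infty)$. We can now repeat the first argument with constants independent of $V$. The bound for $V'$ follows from the gradient estimates for the Poisson equation. Consequently $e(V)=\frac{d^2}{2r^2}+O(r^{-4})$, and an integration completes the proof of \eqref{tail}.

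($ii$) By Lemma \ref{lem radial} the solution is nondecreasing in $r$. Its limit as $r\to\infty$ is a stable constant, hence it is $0$ or $b$. In the first case the solution vanishes identically.

($iii$) The set $\cV$ is not empty: it contains the profile $(f,g)=(f_d,0)$, where $f_d$ is the increasing profile of the Ginzburg--Landau vortex of degree $d$ \cite{HeHe}. By elliptic estimates and \eqref{tail}, $\cV$ is compact for the local $\mathcal C^1$ convergence and $\gamma$ is continuous on it. Among the minimizers of $\gamma$, choose $V$ which minimizes $\int_0^\infty(V_1+V_2)e^{-r}dr$. No other minimizer of $\gamma$ lies below $V$, so $V$ is admissible.
\end{proof}

\begin{corollary}\label{cor monotone}
Let $w$ be a wall-vortex solution. Then $w_z$ and $w_r$ are positive, and as $z\to+\infty$ the function $w$ converges locally in $\mathcal C^1$ to some $V\in\cV$.
\end{corollary}

\begin{proof}
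By Remark \ref{rem stable} and Lemma \ref{lem radial}, $w_z$ is positive and $w_r\ge0$. In \eqref{eq wr} the first component of the right hand side is strictly positive and $W_{12}<0$, so $w_r$ is positive by the strong maximum principle. The limit as $z\to+\infty$ is symmetrically stable and is not $0$, and Lemma \ref{lem profiles} applies.
\end{proof}

\section{The balance of forces}\label{sec:force}

For solutions, the formula in this section is a Hamiltonian identity of the type studied in \cite{Gui}. We need a version for functions which have corners.

Let $V\in\cV$, and let $s=s(r,z)$ be a Lipschitz function on $\{r\ge0\}$ with values in $[0,b]$. Assume that $s$ is nondecreasing in $z$ and that, uniformly for $r$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{ends}
(s,s_r,s_z)\to(0,0,0)\ \text{ as $z\to-\infty$},\qquad (s,s_r,s_z)\to(V,V',0)\ \text{ as $z\to+\infty$},
\end{equation}
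where derivatives are understood almost everywhere. We set
\[
F_s(r):=r\int_\R s_r\cdot s_z\,dz-\cE_V(r),\qquad D_\tau s:=\frac{s(r,z+\tau)-s(r,z-\tau)}{2\tau},\qquad \ell:=\liminf_{n\to\infty}D_{1/n}s\ge0 .
\]
The defect of $s$ is the distribution in $\{r>0\}$ given by
\[
\langle\mu_s,\phi\rangle:=-\int\Big(\nabla s\cdot\nabla\phi+\Big(\frac{d^2}{r^2}Ps+\nabla W(s)\Big)\cdot\phi\Big)\,r\,dr\,dz .
\]
We call $s$ a subsolution if $\mu_s\ge0$ and a supersolution if $\mu_s\le0$. In both cases $\mu_s$ is a vector of Radon measures.

\begin{proposition}\label{prop force}
If $s$ is a subsolution, then for every $R>0$
\begin{equation}\label{force ineq}
0\le\int_{\{0<r<R\}}\ell\cdot d\mu_s\le\int_R^{R+1}F_s(r)\,dr .
\end{equation}
If $s$ is a supersolution, both inequalities are reversed. In particular, a wall-vortex solution $w$ with limit $V$ satisfies
\begin{equation}\label{force}
r\int_\R w_r\cdot w_z\,dz=\cE_V(r)\qquad\forall r>0 .
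\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\eta(r)\ge0$ be Lipschitz with compact support in $(0,\infty)$. Let $\chi_T(z)$ be the piecewise linear cut-off between $[-T,T]$ and $[-T-1,T+1]$. We test $\mu_s$ with $\phi=\eta\chi_TD_\tau s\ge0$, and let $T\to\infty$. The term containing $\chi_T'$ tends to zero by \eqref{ends}. For the term containing second differences, a change of variable gives
\[
\int_\R\chi_T\nabla s\cdot D_\tau\nabla s\,dz=\int_\R\frac{\chi_T(z)-\chi_T(z+\tau)}{2\tau}\,\nabla s(r,z)\cdot\nabla s(r,z+\tau)\,dz\longrightarrow\frac12|V'(r)|^2 .
\]
The other terms converge because $D_\tau s\ge0$ and $\int_\R D_\tau s\,dz=V(r)$. Therefore
\[
\int\eta\,D_\tau s\cdot d\mu_s=-\int\frac{\eta}{2}|V'|^2\,r\,dr-\int\Big(\eta's_r+\eta\Big(\frac{d^2}{r^2}Ps+\nabla W(s)\Big)\Big)\cdot D_\tau s\;r\,dr\,dz .
\]
As $\tau\to0$ we have $D_\tau s(r,\cdot)\to s_z(r,\cdot)$ in $L^1(\R)$, with uniformly bounded norms. Hence the right hand side tends to
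\[
-\int\eta\,e(V)\,r\,dr-\int\eta's_r\cdot s_z\;r\,dr\,dz=-\int\eta'F_s\,dr .
\]
If $\mu_s\ge0$, Fatou's lemma gives $\int\eta\,\ell\cdot d\mu_s\le-\int\eta'F_s\,dr$. We choose $\eta$ equal to $1$ on $[2\delta,R]$, zero outside $[\delta,R+1]$, and linear in between. Since $F_s(r)=O(r)$ as $r\to0$, the limit $\delta\to0$ gives \eqref{force ineq}. If $\mu_s\le0$, we apply Fatou's lemma to $-\mu_s$.

For a wall-vortex solution $\mu_w=0$, so $\int\eta'F_w\,dr=0$ for every $\eta$. Thus the continuous function $F_w$ is constant, and its value is $F_w(0^+)=0$.
\end{proof}

\section{Asymptotic shape of the wall}\label{sec:shape}

In this section we prove Theorem \ref{thm shape}. Let $w$ be a wall-vortex solution with limit $V$. The monotonicity statements are contained in Corollary \ref{cor monotone}. For $r\ge r_0$ we have $V_1(r)>3/4$, so the equation $u(r,h(r))=1/2$ defines a smooth function $h$. By \eqref{force} and \eqref{tail},
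\begin{equation}\label{small}
\int_\R w_r\cdot w_z\,dz\le C\omega(r)\qquad\forall r\ge r_0,
\end{equation}
and both terms of the scalar product are nonnegative. First we show that the wall becomes horizontal.

\begin{lemma}\label{lem flat}
As $r\to\infty$, the functions $(x,z)\mapsto w(r+x,h(r)+z)$ converge to $G(z)$ in $\mathcal C^2_{loc}(\R^2)$. Moreover, $h'(r)\to0$ and $\sup_z|w(r,z)-G(z-h(r))|\to0$.
\end{lemma}

\begin{proof}
\paragraph{Step 1)} \emph{Every limit at a point of the wall is a horizontal or a vertical translate of $G$.}\\
Let $r_n\to\infty$ and $1/4\le u(r_n,z_n)\le3/4$. Up to a subsequence, $w(r_n+x,z_n+z)$ converges in $\mathcal C^2_{loc}$ to a stable solution $w^\infty$ of $\Delta w=\nabla W(w)$ in $\R^2$, which is nondecreasing in $x$ and in $z$. By \eqref{small}, $u^\infty_xu^\infty_z\equiv0$. Both factors are nonnegative supersolutions of $-\Delta+W_{11}(w^\infty)$, so one of them vanishes identically. Since $u^\infty>0$, the first equation shows that $v^\infty$ depends on the same single variable as $u^\infty$.

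The function $w^\infty$ is not constant, because it is stable and $1/4\le u^\infty(0,0)\le3/4$. Its limits at $\pm\infty$ are stable constants, hence they are $0$ and $b$. By Lemma \ref{lem wall}, $w^\infty$ is $G(z+t)$ or $G(x+t)$, where $1/4\le G_1(t)\le3/4$.

\paragraph{Step 2)} \emph{Vertical limits do not occur.}\\
Let $2c_0>0$ be the minimum of $G_1'$ on $\{1/4\le G_1\le3/4\}$. By Step 1, if $r$ is large then at each point of the interval $I_r=\{z:1/4\le u(r,z)\le3/4\}$ we have
\[
\text{either}\quad u_r<c_0<u_z\qquad\text{or}\qquad u_z<c_0<u_r .
\]
By continuity, the same alternative holds on all of $I_r$. The second one would give $\int_{I_r}u_ru_z\,dz\ge c_0/2$, which contradicts \eqref{small} for large $r$.

Taking $z_n=h(r_n)$, we obtain the local convergence, and hence $h'=-u_r/u_z\to0$. The convergence is uniform in $z$, since $w$ is monotone in $z$ and takes values between the two limits of $G$.
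\end{proof}

\begin{lemma}\label{lem wr}
For large $r$ we have $\sup_z(|w_r|+|w_{rr}|)\le C\omega(r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem flat} we can fix $M$ and $r_1$ so that $w$ is within $\delta_0$ of $0$ or of $b$ in
\[
D=\{r>r_1,\ |z-h(r)|>M\}.
\]
Increasing $r_1$, we can also assume that $|h'|\le1$, and that both components of $w_z$ are at least $c>0$ where $r\ge r_1$ and $|z-h(r)|\le M+3$. Then \eqref{small} yields
\[
\int_{|z-h(r)|\le M+3}|w_r|\,dz\le C\omega(r).
\]
For $r\ge r_1$, \eqref{eq wr} is a linear system with bounded coefficients and right hand side $O(r^{-3})$. Interior estimates in unit discs of the $(r,z)$-plane therefore give $|w_r|\le C\omega(r)$ where $|z-h(r)|\le M$ and $r$ is large.

In $D$, the function $q=|w_r|$ satisfies $\Delta q\ge\lambda q-2d^2r^{-3}$. Lemma \ref{lem decay}, applied in balls of $\R^3$ of radius $r/2$, extends the bound $q\le C\omega(r)$ to all $z$. The gradient estimates for \eqref{eq wr} then give the bound for $w_{rr}$.
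\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm shape}]
For $r\ge r_0$ and $a\in\R$, let
\[
\Phi(r,a):=\int_\R\big(w(r,z+a)-G(z)\big)\cdot G'(z)\,dz .
\]
We have $\pa_a\Phi=\int_\R w_z(r,z+a)\cdot G'(z)\,dz>0$. By Lemma \ref{lem flat}, for each fixed $t\ne0$ the number $\Phi(r,h(r)+t)$ has the sign of $t$ when $r$ is large. Thus, for large $r$, the equation $\Phi(r,a(r))=0$ defines a $\mathcal C^1$ function $a$, and $a(r)-h(r)\to0$. We set $\rho(z):=w(r,z+a(r))-G(z)$. Then $\int_\R\rho\cdot G'=0$, and $\|\rho\|_\infty\to0$ as $r\to\infty$.

\paragraph{Step 1)} \emph{$\|\rho\|_\infty+\|\rho'\|_\infty\le C\omega(r)$ and $\|\rho'\|_{L^1}\le C\omega(r)\log r$.}\\
By \eqref{sys} and Lemma \ref{lem wr}, $w_{zz}=\nabla W(w)+O(\omega(r))$. Hence
\[
|-\rho''+D^2W(G)\rho|\le C|\rho|^2+C\omega(r).
\]
Lemma \ref{lem wall}-($iii$) gives $\|\rho\|_\infty\le C\omega(r)$. The same bound follows for $\rho''$, and so for $\rho'$.

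Choose $K$ so large that $G$ is within $1/r$ of its limits when $|z|\ge K\log r$. The integral of $|\rho'|$ over $\{|z|\le K\log r\}$ is at most $C\omega(r)\log r$. On the two remaining half-lines $w$ and $G$ are monotone, take values in $[0,b]$, and are within $C\omega(r)$ of $0$ or of $b$. Their total variation there is thus at most $C\omega(r)$.

\paragraph{Step 2)} \emph{The equation for $a$.}\\
Differentiating $\Phi(r,a(r))=0$, we find
\[
a'(r)\int_\R w_z\cdot G'\,dz=-\int_\R w_r\cdot G'\,dz,
\]
where the derivatives of $w$ are evaluated at $(r,z+a(r))$. Since $w_z=G'+\rho'$, the integral on the left is $\sigma+O(\omega(r))$. By \eqref{force}, Lemma \ref{lem wr} and Step 1,
\[
\int_\R w_r\cdot G'\,dz=\int_\R w_r\cdot w_z\,dz-\int_\R w_r\cdot\rho'\,dz=\frac{\cE_V(r)}{r}+O\big(\omega(r)^2\log r\big).
\]
Using \eqref{tail}, we deduce that
\[
a'(r)=-\frac{d^2}{2\sigma}\frac{\log r}{r}-\frac{\gamma(V)}{\sigma r}+O\left(\frac{(\log r)^3}{r^2}\right).
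\]
The remainder is integrable at infinity, so $a$ has the expansion \eqref{h}. Finally, Step 1 gives $G_1(h-a)=1/2+O(\omega(r))$, whence $h-a=O(\omega(r))$. This proves \eqref{h} and \eqref{profile}.
\end{proof}

\section{Uniqueness and admissibility}\label{sec:unique}

By Lemma \ref{lem lattice}, the maximum of two solutions is a subsolution and their minimum is a supersolution. Proposition \ref{prop force} controls the defect of these functions by their behaviour as $r\to\infty$, which we know from the previous section.

\begin{proposition}\label{prop unique}
Two wall-vortex solutions with the same limit $V$ differ by a translation in $z$.
\end{proposition}

\begin{proof}
Let $w$ and $\tilde w$ be the two solutions. After a translation, the constant $h_0$ in \eqref{h} is the same for both. Fix $t>0$, and set
\[
w^t(r,z):=w(r,z+t),\qquad s:=\max\{w^t,\tilde w\},\qquad \zeta:=z-h(r),
\]
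where $h$ is the function associated with $w$. The subsolution $s$ satisfies \eqref{ends}. By Theorem \ref{thm shape}, uniformly in $z$,
\begin{equation}\label{two}
w^t=G(\zeta+t)+O\left(\frac{(\log r)^3}{r}\right),\qquad \tilde w=G(\zeta)+O\left(\frac{(\log r)^3}{r}\right).
\end{equation}

\paragraph{Step 1)} \emph{$F_s(r)\to0$ as $r\to\infty$.}\\
If $\tilde w_i\ge w_i^t$ at some point, then \eqref{two} gives $G_i(\zeta+t)-G_i(\zeta)\le Cr^{-1}(\log r)^3$. By the lower bound for $G_i'$ in Lemma \ref{lem wall}-($ii$), this forces $|\zeta|\ge c\log r$ when $r$ is large. Hence $s=w^t$ in $\{|\zeta|<c\log r\}$.

By \eqref{two}, monotonicity, and the exponential convergence of $G$, the total variation in $z$ of $w^t$ and of $\tilde w$ on $\{|\zeta|\ge c\log r\}$ is $O(r^{-\alpha})$ for some $\alpha>0$. Since $F_{w^t}\equiv0$, Lemma \ref{lem wr} yields
\[
|F_s(r)|=|F_s(r)-F_{w^t}(r)|\le Cr\,\omega(r)\,r^{-\alpha}\longrightarrow0 .
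\]

\paragraph{Step 2)} \emph{Conclusion.}\\
By Step 1 and \eqref{force ineq}, $\int\ell\cdot d\mu_s=0$. Now $D_\tau s\ge\min\{D_\tau w^t,D_\tau\tilde w\}$, so that $\ell\ge\min\{w^t_z,\tilde w_z\}$ is positive. Therefore $\mu_s=0$, and $s$ solves \eqref{sys} in $\{r>0\}$. We have $s\ge w^t$, with equality in a nonempty open set. By the strong maximum principle $s\equiv w^t$, that is, $\tilde w\le w^t$. Letting $t\to0$ we obtain $\tilde w\le w$, and the opposite inequality follows by exchanging the two solutions.
\end{proof}

\begin{proposition}\label{prop admissible}
The limit $V$ of a wall-vortex solution $w$ is admissible.
\end{proposition}

\begin{proof}
Let $U\in\cV$ with $U\le V$ and $U\ne V$. By Lemma \ref{lem lattice}, $U$ is positive, and each component of $V-U$ is either strictly positive or identically zero in $\{r>0\}$. If $U_1\equiv V_1$, then the first equation gives $U_2\equiv V_2$. Hence $U_1<V_1$. It follows that the supersolution $s:=\min\{w,U\}$ satisfies \eqref{ends} with $U$ in place of $V$.

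By \eqref{force}, Lemma \ref{lem wr} and \eqref{tail},
\[
r\int_\R s_r\cdot s_z\,dz=\cE_V(r)-r\sum_{i=1}^2\int_{\{w_i>U_i\}}\pa_rw_i\,\pa_zw_i\,dz=\cE_V(r)+O\big(r\,\omega(r)\,|V(r)-U(r)|\big),
\]
and the error tends to zero. Therefore $F_s(r)\to\gamma(V)-\gamma(U)$, and Proposition \ref{prop force} gives
\[
0\le\int\ell\cdot d(-\mu_s)\le\gamma(U)-\gamma(V).
\]
It remains to show that the integral is not zero. On the set $\{w_1\le U_1\}$, which is closed in $\{r>0\}$, we have $\ell_1\ge\frac12\pa_zw_1>0$. If the integral vanished, the first component of $\mu_s$ would vanish on this set. On its complement $s_1=U_1$ is smooth. Thus $\Delta s_1$ would be locally bounded in $\{r>0\}$, and $s_1$ would be of class $\mathcal C^1$ there. This is false: for each $r>0$ the function $w_1(r,\cdot)$ crosses the value $U_1(r)\in(0,V_1(r))$ with positive derivative.
\end{proof}

\section{Existence}\label{sec:exist}

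The following statement completes the proof of Theorem \ref{thm main}.

\begin{proposition}\label{prop exist}
Every admissible vortex profile $V$ is the limit of a wall-vortex solution.
\end{proposition}

For $\Omega\subset\subset\{r>0\}$, a domain of the $(r,z)$-plane, we write
\[
E(y;\Omega):=\int_\Omega\Big(\frac12|\nabla y|^2+\frac{d^2y_1^2}{2r^2}+W(y)\Big)\,r\,dr\,dz .
\]
We begin with an approximating problem in the half-cylinder $C_R=\{r<R,\ z>0\}$.

\begin{lemma}\label{lem cylinder}
For every $R>0$ there is a solution $w=w^R$ of \eqref{sys} in $C_R$ such that
\[
0\le w\le V,\qquad w_z\ge0,\qquad w=0\ \text{ on $\{z=0,\ r<R\}$},\qquad w=V(R)\ \text{ on $\{r=R,\ z>0\}$}.
\]
Moreover, if $\Omega\subset\subset\{0<r<R,\ z>0\}$ is a smooth domain and $\chi$ is a Lipschitz function with compact support in $\Omega$ and $0\le\chi\le1$, then
\begin{equation}\label{onesided}
E(w;\Omega)\le E\big(w+\chi(V-w);\Omega\big).
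\end{equation}
\end{lemma}

\begin{proof}
Let $K>\max_{[0,b]}\|D^2W\|$. The map $N(\xi):=K\xi-\nabla W(\xi)$ preserves the order on $[0,b]$. We set $w^0=V$, and let $w^{k+1}$ be the bounded solution of
\[
(\cA+K)w^{k+1}=N(w^k)\qquad\text{in $C_R$}
\]
with the prescribed boundary values. For the first component, this means that $w_1^{k+1}e^{id\theta}$ solves a Dirichlet problem for $-\Delta+K$; in particular $w_1^{k+1}$ vanishes on the axis. The comparison principle holds for bounded solutions of these linear problems. Indeed $K>0$, and the data are discontinuous only on the circle $\{r=R,\ z=0\}$, which is a polar set.

Since $0$ and $V$ solve \eqref{sys}, induction gives $0\le w^{k+1}\le w^k\le V$. Comparing $w^{k+1}$ with its upward translates, we also see by induction that each $w^k$ is nondecreasing in $z$. By elliptic estimates the limit $w$ is a solution, smooth up to the boundary away from the circle, and it has the first group of properties.

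To prove \eqref{onesided}, let $y$ minimize $E(\cdot;\Omega)$ in
\[
\mathcal K=\{y\in H^1(\Omega;\R^2):\ w\le y\le V,\ y=w\text{ on }\pa\Omega\}.
\]
Let $\hat y$ solve $(\cA+K)\hat y=N(y)$ in $\Omega$, with $\hat y=w$ on $\pa\Omega$. By comparison $\hat y\in\mathcal K$. For the given boundary values, $\hat y$ is the unique minimizer of the convex functional obtained from $E$ by replacing $W(\xi)$ with
\[
W(y)+\nabla W(y)\cdot(\xi-y)+\frac K2|\xi-y|^2 .
\]
This expression is at least $W(\xi)$ on $[0,b]$, with equality at $\xi=y$. So $E(\hat y;\Omega)<E(y;\Omega)$ unless $\hat y=y$, and we deduce that $y$ solves \eqref{sys} in $\Omega$. Now $y\le w^0$ in $\Omega$ and $y\le w^k$ on $\pa\Omega$ for all $k$. By induction $y\le w^k$ in $\Omega$, and hence $y=w$. Thus $w$ minimizes $E(\cdot;\Omega)$ in $\mathcal K$, which implies \eqref{onesided}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop exist}]
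By Remark \ref{rem stable}, $w^R$ is symmetrically stable. As $z\to+\infty$ it converges to a solution $V^R(r)$ in $\{r\le R\}$ with $V^R(R)=V(R)$. For large $R$, \eqref{tail} and Lemma \ref{lem core} give $V_1^R(r_0)>3/4$. Hence there is $z_R>0$ such that
\[
w_1^R(r_0,z_R)=\frac12 .
\]

\paragraph{Step 1)} \emph{$z_R\to+\infty$ as $R\to\infty$.}\\
Otherwise, a subsequence of $w^R$ converges, locally up to the boundary, to a symmetrically stable solution $w\not\equiv0$ in $\{z>0\}$. This solution is nondecreasing in $z$ and vanishes on $\{z=0\}$. By Lemma \ref{lem radial} it is nondecreasing in $r$. The limit $Y(z)=\lim_{r\to\infty}w(r,z)$ is then a nondecreasing stable solution of
\[
Y''=\nabla W(Y)\quad\text{in $(0,\infty)$},\qquad Y(0)=0,\qquad Y\not\equiv0 .
\]
By Remark \ref{rem stable}, $Y(+\infty)=b$. The conserved quantity $\frac12|Y'|^2-W(Y)$ is therefore zero. Since $W(0)=0$, we get $Y'(0)=0$, and so $Y\equiv0$ by uniqueness for the Cauchy problem. This is a contradiction.

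\paragraph{Step 2)} \emph{Construction of a wall-vortex solution.}\\
By Step 1, a subsequence of $w^R(r,z+z_R)$ converges locally in $\mathcal C^2$ to an entire, symmetrically stable solution $w$. It satisfies $w\le V$, $w_z\ge0$ and $w_1(r_0,0)=1/2$. By Lemma \ref{lem profiles}, its limit as $z\to-\infty$ is $0$ or a vortex profile. It cannot be a vortex profile, since its first component at $r_0$ is at most $1/2$. Thus $w$ is a wall-vortex solution. Let $U\in\cV$ be its limit as $z\to+\infty$; clearly $U\le V$.

\paragraph{Step 3)} \emph{$U=V$.}\\
Since $V$ does not depend on $z$, inequality \eqref{onesided} passes to $w$, and then to $U$, for every $\Omega\subset\subset\{r>0\}$. We take $\chi=\eta(r)\chi_T(z)$, where $\chi_T$ is the cut-off of section \ref{sec:force} and $0\le\eta\le1$ has compact support in $(0,\infty)$. Dividing by $2T$ and letting $T\to\infty$, we obtain
\[
\int_0^\infty\Big(e\big(U+\eta(V-U)\big)-e(U)\Big)\,r\,dr\ge0 .
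\]
Let $\eta=1$ on $[\delta,R]$ and $\eta=0$ outside $[\delta^2,R+1]$, with $\eta$ linear in $\log r$ on $[\delta^2,\delta]$ and linear in $r$ on $[R,R+1]$. The interval $(0,\delta)$ contributes $O(1/|\log\delta|)$ to the integral. By \eqref{tail}, the interval $(R,R+1)$ contributes $O(R^{-3})$. Letting $\delta\to0$ and $R\to\infty$, we find $\gamma(V)\ge\gamma(U)$. As $V$ is admissible and $U\le V$, we conclude that $U=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Point ($i$) follows from Corollary \ref{cor monotone} and Proposition \ref{prop admissible}. Point ($ii$) follows from Propositions \ref{prop exist} and \ref{prop unique}, and point ($iii$) is Lemma \ref{lem profiles}-($iii$). Points ($ii$) and ($iii$) together give the existence of a wall-vortex solution.
\end{proof}

\section{Proof of Theorem \ref{thm stab}}\label{sec:stab}

We use the decomposition in angular modes by which the stability of the planar Ginzburg--Landau vortex is proved in \cite{Mi,DFK}. The required signs are provided by Corollary \ref{cor monotone}.

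\begin{proof}[Proof of Theorem \ref{thm stab}]
The axis has zero capacity, so it suffices to consider perturbations $(\varphi_1,\varphi_2)$ supported in $\{r>0\}$. We write $\varphi_1=(p+iq)e^{i\theta}$ and $\varphi_2=-s/\sqrt\kappa+it$, with $p,q,s,t$ real. The second variation of \eqref{energy} is the sum of
\[
\int_{\R^3}\kappa|\nabla t|^2+(v^2+\Lambda u^2-1)t^2,
\]
which is nonnegative because $v>0$ solves the corresponding equation, and of
\begin{multline*}
Q:=\int_{\R^3}|\nabla p|^2+|\nabla q|^2+|\nabla s|^2+\frac{p^2+q^2+2(p\,\pa_\theta q-q\,\pa_\theta p)}{r^2}\\
+W_{11}p^2+2W_{12}ps+W_{22}s^2+(u^2+\Lambda v^2-1)q^2 .
\end{multline*}
Let $p_m,q_m,s_m$ be the Fourier coefficients of $p,q,s$ with respect to $\theta$. Since $W_{12}\le0$, we have $Q\ge2\pi\sum_{m\in\mathbb Z}Q_{|m|}(|p_m|,|q_m|,|s_m|)$, where for real functions of $(r,z)$
\begin{multline*}
Q_m(p,q,s):=\int\Big(|\nabla p|^2+|\nabla q|^2+|\nabla s|^2+\frac{(m^2+1)(p^2+q^2)+m^2s^2-4mpq}{r^2}\\
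+W_{11}p^2+2W_{12}ps+W_{22}s^2+(u^2+\Lambda v^2-1)q^2\Big)\,r\,dr\,dz .
\end{multline*}
All the off-diagonal coefficients of $Q_m$ are nonpositive. The Euler--Lagrange system of $Q_0$ has the positive solution $(\pa_zw_1,u,\pa_zw_2)$. That of $Q_1$ has the positive solution $(\pa_rw_1,u/r,\pa_rw_2)$: the first and third equations are \eqref{eq wr}, and the second is
\[
-\Delta\frac ur+\frac{2}{r^2}\,\frac ur+(u^2+\Lambda v^2-1)\frac ur=\frac{2u_r}{r^2},
\]
which follows from the equation for $u$. By Lemma \ref{lem picone}, $Q_0\ge0$ and $Q_1\ge0$. Finally, for $m\ge2$,
\[
Q_m-Q_1=(m-1)\int\frac{(m+1)(p^2+q^2+s^2)-4pq}{r^2}\,r\,dr\,dz\ge0 .\qedhere
\]
\end{proof}

\appendix

\section{Appendix}

The facts below are standard. We state them in the form used above, with short proofs.

\subsection*{Maximum principles}

\begin{lemma}\label{lem decay}
Let $D\subset\R^n$ be open, let $x_0\in D$ and $\alpha\ge0$, and let $q\in\mathcal C(\overline D)$ with $0\le q\le K$. Assume that $\Delta q\ge\lambda q-\alpha$ in $D\cap B_\varrho(x_0)$ in the sense of distributions, and that $q\le\alpha/\lambda$ on $\pa D\cap B_\varrho(x_0)$. Then
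\[
q(x_0)\le\frac\alpha\lambda+CKe^{-c\varrho},
\]
where $c$ and $C$ depend only on $n$ and $\lambda$.
\end{lemma}

\begin{proof}
Compare $q$ with $\alpha/\lambda+K\sum_j\cosh\big(\sqrt\lambda(x_j-x_{0,j})\big)/\cosh\big(\sqrt{\lambda/n}\,\varrho\big)$.
\end{proof}

\begin{lemma}\label{lem lattice}
Let $w$ and $\tilde w$ solve \eqref{sys} in a connected open subset of $\{r>0\}$. Then $\max\{w,\tilde w\}$ is a subsolution and $\min\{w,\tilde w\}$ is a supersolution. If $w\le\tilde w$, each component of $\tilde w-w$ is either strictly positive or identically zero. The same statements hold for the autonomous system.
\end{lemma}

\begin{proof}
The function $\pa_iW$ is nonincreasing in the variable $w_j$, $j\neq i$. This and Kato's inequality give the first claim. If $w\le\tilde w$, it also gives $\Delta(\tilde w_i-w_i)\le C(\tilde w_i-w_i)$ locally, and the strong maximum principle applies.
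\end{proof}

\subsection*{Positive solutions and stability}

\begin{lemma}\label{lem picone}
Let $M(x)$ be a smooth symmetric matrix with $M_{ij}\le0$ for $i\ne j$, and let $y$ be a solution of $-\Delta y+My=0$ with strictly positive components. Then, for every Lipschitz $\phi$ with compact support,
\[
\int|\nabla\phi|^2+M\phi\cdot\phi=\int\sum_iy_i^2\Big|\nabla\frac{\phi_i}{y_i}\Big|^2-\sum_{i<j}M_{ij}y_iy_j\Big(\frac{\phi_i}{y_i}-\frac{\phi_j}{y_j}\Big)^2\ge0 .
\]
\end{lemma}

\begin{proof}
Multiply the $i$-th equation by $\phi_i^2/y_i$, integrate by parts and sum over $i$.
\end{proof}

\subsection*{The one-dimensional wall}

By a \emph{wall} we mean a nondecreasing solution of $G''=\nabla W(G)$ on $\R$ with $G(-\infty)=0$ and $G(+\infty)=b$. Its existence is well known \cite{ABCP}; it also follows from Proposition \ref{prop exist} and Step 1 of the proof of Lemma \ref{lem flat}. For uniqueness and nondegeneracy see \cite{ABCP,AfSo,FaScSo}. We include a proof valid for every $\kappa$, based on the sliding method of \cite{BeNi}.

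\begin{lemma}\label{lem wall}
\begin{itemize}
\item[($i$)] Two walls differ by a translation.
\item[($ii$)] A wall $G$ converges exponentially to its limits, and $ce^{-C|z|}\le G_i'(z)\le Ce^{-c|z|}$ for $i=1,2$.
\item[($iii$)] Let $L\rho:=-\rho''+D^2W(G)\rho$. If $\rho\in\mathcal C^2(\R;\R^2)$ is bounded and $\int_\R\rho\cdot G'=0$, then $\|\rho\|_\infty\le C\|L\rho\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Along a wall $u,v>0$, so $W_{12}(G)<0$. Since $LG'=0$, the strong maximum principle shows that both components of $G'$ are strictly positive.

($i$) Let $G,\tilde G$ be walls and $G^t=G(\cdot+t)$. Suppose that $|\tilde G|\le\delta_0$ on $(-\infty,-M]$, that $|G^t-b|\le\delta_0$ on $[M,\infty)$, and that $G^t\ge\tilde G$ on $[-M,M]$. We claim that $G^t\ge\tilde G$ on $\R$. On $(-\infty,-M]$, both $\tilde G$ and the supersolution $\min\{G^t,\tilde G\}$ take values in a ball where $D^2W\ge\lambda\,\mathrm{Id}$. Hence $q=|(\tilde G-G^t)^+|^2$ satisfies $q''\ge2\lambda q$ there, and $q\equiv0$ by Lemma \ref{lem decay}. On $[M,\infty)$ we argue in the same way with $G^t$ and $\max\{G^t,\tilde G\}$.

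By the claim, $G^t\ge\tilde G$ for large $t$, and there is a least value $t_*\in\R$ for which this holds. If both components of $G^{t_*}-\tilde G$ were strictly positive, the claim would allow us to decrease $t_*$. So one of them vanishes identically, by Lemma \ref{lem lattice}. The corresponding equation then shows that the other one vanishes too.

($ii$) The exponential convergence and the upper bound follow from Lemma \ref{lem decay} and the equation. The function $y=G_i'>0$ satisfies $y''\le Ky$ on $\R$ for some $K>0$, so that $(y'/y)'\le K-(y'/y)^2$. Since $y'/y$ is defined on all of $\R$, this forces $|y'/y|\le\sqrt K$, which gives the lower bound.

($iii$) Let $\rho$ be a bounded solution of $L\rho=0$, and let $\eta$ be a cut-off between $[-T,T]$ and $[-2T,2T]$. The quadratic form of $L$ at $\eta\rho$ equals $\int\eta'^2|\rho|^2=O(1/T)$. By Lemma \ref{lem picone} with $y=G'$, it follows that $\rho$ is a multiple of $G'$.

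Suppose now that $\|\rho_n\|_\infty=1$, $\int_\R\rho_n\cdot G'=0$ and $\|L\rho_n\|_\infty\to0$. Every locally uniform limit of $\rho_n$ is a multiple of $G'$ and is orthogonal to $G'$. Thus $\rho_n\to0$ locally uniformly. Outside a fixed compact interval $|\rho_n|''\ge\lambda|\rho_n|-\|L\rho_n\|_\infty$, and Lemma \ref{lem decay} gives $\|\rho_n\|_\infty\to0$, a contradiction.
\end{proof}

\end{document}
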